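# Finite thermoelastoplasticity without gradient terms: global solutions and the limit of small elastic strains

Claude

*Autonomous unpublished manuscript*

*Abstract.* The classical dynamic model of finite-strain thermo-elasto-viscoplasticity is considered. The plastic flow is isochoric, and the frame-indifferent stored energy blows up under extreme compression. There is no second deformation gradient, plastic gradient, hardening, or viscous stress. Global injective weak solutions that conserve energy locally are constructed for a dense set of large data. For every smooth datum they exist up to an arbitrarily small initial excess of energy. It is then proved that, as the elastic moduli tend to infinity, all weak solutions with well-prepared data converge to the heat-conducting Bingham or Navier–Stokes flow, as long as that flow is regular. No bound on the plastic strain is needed.

## 1 Introduction

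Metals, rocks, and ice undergo very large permanent deformations while their elastic strains stay small. Their standard description combines the decomposition $\nabla y=F_{\rm el}P$ with the momentum balance, a pointwise flow rule for the plastic strain $P$, and a heat equation. This paper addresses two questions. Does this system have global solutions? What does it describe when the elastic strains are small and the plastic strains are not?

The available existence theories modify the system. Quasistatic results rely on a gradient of $P$ in the energy [19, 22]. Roubíček and Stefanelli [26] treat inertia and heat by adding both $\nabla P$ and $\nabla^2y$. They take small elastic strains as a modelling assumption, leave open the constraint $\det P=1$ and injectivity of $y$, and regard some regularization of $P$ as unavoidable at present. Eulerian results without stress diffusion use a Newtonian viscous stress [3]. Without all these terms the momentum balance is quasilinear and undamped. For the purely elastic case, see [2] for the problem, [11] for measure-valued solutions, and [20] for non-uniqueness from rest in two dimensions.

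As for the second question, the linearization in [23] and the rigid-plastic limit in [1] concern small plastic strains. The view of a viscous fluid as a stiff solid that relaxes its stresses goes back to Maxwell and underlies the models of [25]. A rigorous Newtonian limit for analytic solutions of a Maxwell fluid is in [16].

We prove two results for the unregularized system.

* Theorem 3.2 gives global weak solutions for large data. They are homeomorphisms at every time, have $\det P=1$, and satisfy the local balances of energy and entropy. No convexity of the stored energy is assumed.
* Theorem 3.3 shows that in the stiff limit *every* weak solution with well-prepared data approaches the incompressible Bingham–Fourier flow, or the Navier–Stokes–Fourier flow in the case of creep. Small elastic strains are here a conclusion. The theorem also justifies the approximate Fourier law of [26].

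The results have limits. For a prescribed smooth datum we obtain an arbitrarily small energy excess at $t=0$, and we remove it only for a dense set of data. Uniqueness is not claimed. Theorem 3.3 requires a Lipschitz limit flow and a plastic rate that saturates at the order of the sound speed.

The existence proof uses convex integration in the tradition of [24, 9]. Obtaining dense data by restarting a solution follows [27, 4]. Solving the heat equation alongside the iteration is an idea of [5], treating the energy flux as an unknown occurs in [8, 17], and the nested unbounded oscillations are related to the staircase laminates of [13]. The ingredients specific to the present problem are the following.

* A friction stress, small in $L^1$, keeps approximate motions uniformly bi-Lipschitz.
* Thin longitudinal pulses carry stress and energy flux while producing almost no plastic flow.
* The pulses are chosen chronologically, so that $P$ and the temperature solve their equations exactly at every stage.

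The limit theorem uses geometric rigidity [14], as linearization results do [6, 23]. We apply it to short-time increments of the motion, which are almost rigid however large and rough $P$ is.

Section 2 presents the model and Section 3 the results. Sections 4 and 5 prove existence, and Section 6 treats the stiff limit.

## 2 The model and its thermodynamics

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded smooth domain and $Q=(0,T)\times\Omega$. The unknowns are the deformation $y$, the plastic strain $P\in{\rm SL}(d)$, and the temperature $\theta>0$. We write
$$v=\dot y,\qquad F=\nabla y,\qquad J=\det F,\qquad F_{\rm el}=FP^{-1}.$$
A frame-indifferent stored energy $W$ defines the symmetric *Kirchhoff stress* and the *deviatoric Mandel stress*,
$$\tau(F)=W'(F)F^\top,\qquad M(F)=\operatorname{dev}\big(F^\top W'(F)\big).$$
With unit mass density and heat capacity, the system is
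$$\ddot y=\operatorname{div}S,\qquad S=\tau(F_{\rm el})F^{-\top},\tag{2.1a}$$
$$\dot PP^{-1}=G\big(\theta,M(F_{\rm el})\big),\tag{2.1b}$$
$$\dot\theta=\operatorname{div}(\mathscr K\nabla\theta)+\xi,\qquad \mathscr K=P^{-1}\mathbb K(\theta)P^{-\top},\qquad \xi=M(F_{\rm el}):\dot PP^{-1}.\tag{2.1c}$$
The tensor $\mathscr K$ is that of [26]. The body is clamped and insulated: $y(t,x)=x$ and the normal heat flux vanishes on $\partial\Omega$. The initial values are $(y_0,v_0,P_0,\theta_0)$.

The main example of a flow rule is the Perzyna law with yield stress $\sigma_{\rm Y}$ and viscosity $\nu$,
$$G(\theta,M)=\frac{(|M|-\sigma_{\rm Y}(\theta))_+}{2\nu(\theta)}\,\frac M{|M|}.\tag{2.2}$$
Creep is the case $\sigma_{\rm Y}=0$.

For regular motions, (2.1b) gives
$$\partial_tW(F_{\rm el})=\tau(F_{\rm el}):\dot FF^{-1}-\xi.\tag{2.3}$$
Together with (2.1a) this yields the *local mechanical energy balance*
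$$\partial_t\big(\tfrac12|v|^2+W(F_{\rm el})\big)-\operatorname{div}(S^\top v)=-\xi.\tag{2.4}$$
For weak solutions (2.4) is an additional requirement, which we impose. Adding (2.1c) gives local conservation of the total energy. Dividing (2.1c) by $\theta$ gives the *entropy balance*
$$\partial_t\log\theta-\operatorname{div}\frac{\mathscr K\nabla\theta}\theta=\frac\xi\theta+\frac{\mathscr K\nabla\theta\cdot\nabla\theta}{\theta^2}\ge0.$$

The regime of *small elastic strains* is obtained by replacing $W$ and $G$ with
$$W_\varepsilon=\frac W{\varepsilon^2},\qquad G_\varepsilon=\frac G{\sqrt{1+\varepsilon^2|G|^2}},\qquad\varepsilon\to0.\tag{2.5}$$
The plastic rate thus saturates at $1/\varepsilon$, the order of the sound speed, which limits the speed of dislocations [15]. Write $\mathsf Ew=\operatorname{sym}\nabla w$. For (2.2) and $\mathbb K=k\mathbb I$, the limit will be the Eulerian system
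$$\begin{gathered}\partial_tU+\nabla U\,U+\nabla{\rm p}=\operatorname{div}\Sigma,\qquad\operatorname{div}U=0,\qquad\mathsf EU=G(\Theta,\Sigma),\\ \partial_t\Theta+U\cdot\nabla\Theta=k\Delta\Theta+\Sigma:\mathsf EU,\end{gathered}\tag{2.6}$$
with $U=0$ and zero normal derivative of $\Theta$ on $\partial\Omega$.

## 3 Existence of weak solutions and their stiff limit

Set $N(F)=(1+|F|+\det F)(1+|F^{-1}|+1/\det F)$. We assume:

* **(A1)** $W\in C^2({\rm GL}^+(d))$ is nonnegative and frame-indifferent, has compact sublevel sets, and satisfies $|\tau|\le C(1+W)$.
* **(A2)** $W(F)=W_1(F)+h(\det F)$ with $h\in C^2(0,\infty)$. The limits $\lim_{J\to\infty}J^{1-s}h'(J)$ and $\lim_{J\to0}(-J^{1+s}h'(J))$ exist in $(0,\infty)$. For some $p\ge1$,
$$|W_1(F)|+|W_1'(F)F^\top|+|F^\top W_1'(F)|\le CN(F)^p.$$
* **(A3)** $G$ is locally Lipschitz with trace-free values, $G(\theta,M):M\ge0$, and $|G(\theta,M)|\le C(1+|M|)^r$ for some $r\ge0$.
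* **(A4)** $s>\max(2,\gamma)$, where $\gamma=(r+1)p$.
* **(A5)** $\mathbb K$ is locally Lipschitz, symmetric, bounded, and uniformly positive definite.

Data are called *smooth* if $y_0$ is a $C^\infty$ diffeomorphism of $\overline\Omega$ fixing $\partial\Omega$ pointwise, $v_0\in C_c^\infty(\Omega)^d$, $P_0\in C(\overline\Omega;{\rm SL}(d))$, and $0<\theta_0\in C^\infty(\overline\Omega)$.

**Definition 3.1 (Weak solution).** Let $E_0=\frac12|v_0|^2+W(\nabla y_0P_0^{-1})$ and $e_{\rm in}\ge0$ belong to $L^1(\Omega)$. Let $(y,P,\theta)$ be continuous on $\overline Q$ with initial value $(y_0,P_0,\theta_0)$. Suppose that each $y(t)$ is a homeomorphism of $\overline\Omega$ fixing $\partial\Omega$, that $\det P=1$, $\theta>0$, $J>0$ a.e., and that
$$|v|^2+W(F_{\rm el})\in L^\infty(0,T;L^1(\Omega)),\qquad F,\,S,\,S^\top v,\,\dot P,\,\xi\in L^1(Q),\qquad\nabla\theta\in L^2(Q).$$
The triple is a *weak solution with energy excess* $e_{\rm in}$ if the following hold.

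(i) The momentum balance holds in both configurations: for $w\in C_c^\infty([0,T)\times\Omega)^d$,
$$\int_Q\big(v\cdot\dot w-S:\nabla w\big)+\int_\Omega v_0\cdot w(0)=0,$$
$$\int_Q\big(v\cdot(\partial_tw+\nabla w\,v)-\tau(F_{\rm el}):\nabla w\big)+\int_\Omega v_0\cdot w(0,y_0)=0.\tag{3.1}$$
In (3.1) the derivatives of $w$ are evaluated at $(t,y)$.

(ii) The flow rule (2.1b) holds a.e.

(iii) For $\varphi\in C^\infty(\overline Q)$ with $\varphi(T)=0$,
$$\int_Q\big(\theta\dot\varphi-\mathscr K\nabla\theta\cdot\nabla\varphi+\xi\varphi\big)+\int_\Omega\theta_0\varphi(0)=0,$$
$$\int_Q\Big(\big(\tfrac12|v|^2+W(F_{\rm el})\big)\dot\varphi-S^\top v\cdot\nabla\varphi-\xi\varphi\Big)+\int_\Omega(E_0+e_{\rm in})\varphi(0)=0.\tag{3.2}$$

The solution is *conservative* if $e_{\rm in}=0$.

**Theorem 3.2 (Existence of weak solutions).** *Assume (A1)–(A5). Let $T>0$ and let the data be smooth.*

*(a) For every $\omega>0$ there is a weak solution with $\int_\Omega e_{\rm in}\le\omega$.*

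*(b) There are data $(y_0^j,v_0^j,P_0^j,\theta_0^j)$ that admit conservative solutions on $[0,T]$ and converge to the given data in the following sense: $(y_0^j,P_0^j,\theta_0^j)$ converges uniformly, $v_0^j$ converges in $L^2$, and $\nabla y_0^j$ and $W(\nabla y_0^j(P_0^j)^{-1})$ converge in $L^1$.*

For the stiff limit we assume, besides (A1):

* **(B1)** $W=0$ on ${\rm SO}(d)$, $W\ge c\operatorname{dist}^2(\cdot,{\rm SO}(d))$, and $W(F)\ge c(|F|+|F^{-1}|)^7-C$ with $c>0$.
* **(B2)** $G$ is given by (2.2), where $\sigma_{\rm Y}\ge0$ and $\nu\ge\nu_0>0$ are bounded and Lipschitz. Moreover $\mathbb K=k\mathbb I$ with a constant $k>0$.

A *strong solution* of (2.6) has $U\in W^{1,\infty}(Q)^d$, a symmetric trace-free $\Sigma\in L^\infty(Q)$, and $0<\Theta\in C^{1,2}_{t,x}(\overline Q)$. Let $\mathsf R$ denote the rotation in the polar decomposition of $F_{\rm el}$.

**Theorem 3.3 (Limit of small elastic strains).** *Assume (A1), (B1), (B2), and let $(U,\Sigma,\Theta)$ be a strong solution of (2.6) on $[0,T]$. For $\varepsilon\to0$, let $(y,P,\theta)$ be arbitrary weak solutions for the laws (2.5), whose $\varepsilon$-dependent data satisfy*
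$$\int_\Omega|v_0-U(0,y_0)|^2+W_\varepsilon(\nabla y_0P_0^{-1})+|\theta_0-\Theta(0,y_0)|+e_{\rm in}\,{\rm d}x\to0.\tag{3.3}$$
*Then*
$$\operatorname*{ess\,sup}_{0<t<T}\int_\Omega|\dot y-U(t,y)|^2+\frac{W(F_{\rm el})}{\varepsilon^2}+|\theta-\Theta(t,y)|\,{\rm d}x\to0,$$
$$\mathsf R\,\dot PP^{-1}\mathsf R^\top-\mathsf EU(t,y)\to0\quad\text{in }L^2(Q).$$
*If also (A2) holds with $s>\max(2,p)$, then conservative solutions satisfying (3.3) exist.*

The last sentence follows from Theorem 3.2(b) with $r=0$, $y_0={\rm id}$, $P_0=\mathbb I$, and smooth approximations of $U(0)$ and $\Theta(0)$.

**Remark 3.4 (Examples).** For $d=3$, Theorem 3.2 covers the law (2.2), with coefficients as in (B2), and the Mooney–Rivlin energy
$$\tfrac{\mu_1}2(|F|^2-3)+\tfrac{\mu_2}2(|\operatorname{Cof}F|^2-3)-(\mu_1+2\mu_2)\log J+\mu_3(J^5+J^{-5}-2),\qquad\mu_i>0.$$
Here $p=2$, $r=1$, $s=5$. All assumptions of Theorem 3.3 on $W$ hold for
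$$|F^\top F-\mathbb I|^2+|F^\top F-\mathbb I|^4+|(F^\top F)^{-1}-\mathbb I|^4+J^9+J^{-9}-2.$$
Condition (A2) concerns only extreme strains, and anisotropy is allowed.

**Remark 3.5 (Navier–Stokes).** If $\sigma_{\rm Y}=0$ and $\nu$ is constant, $U$ solves the Navier–Stokes equations. For smooth compatible data, Theorem 3.3 then applies on every time interval if $d=2$, and before the first singular time if $d=3$.

## 4 Galerkin approximation, stability

In Sections 4 and 5 we assume (A1)–(A5) and fix smooth data.

A *state* is a tuple $z=(v,F,S,H,\Phi)$ with $\det F>0$, $SF^\top$ symmetric, $H\in\mathbb R$, and $\Phi\in\mathbb R^d$. Here $S$ is an independent variable. A *process* is a $C^\infty$ field of states on $\overline Q$ with $v=\dot y$, $F=\nabla y$, and
$$\ddot y=\operatorname{div}S,\qquad\dot H+\operatorname{div}\Phi=0.$$
We also require $(y,v)(0)=(y_0,v_0)$, $y=y_0$ near the lateral boundary, and $\Phi$ tangential on $\partial\Omega$. The map $y(t)\circ y_0^{-1}$, extended by the identity, is a proper local diffeomorphism of $\mathbb R^d$. Hence $y(t)$ is a diffeomorphism of $\overline\Omega$.

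Given $F$, we always solve (2.1b,c) exactly. We put
$$D=\int_0^t\xi,\qquad\pi=(P,D,\theta),\qquad g=(\dot P,\xi)=g(F,\pi).$$
The *defects* of stress, energy, and flux are
$$R=SF^\top-\tau(FP^{-1}),\qquad e=H-D-\tfrac12|v|^2-W(FP^{-1}),\qquad q=\Phi+S^\top v.$$
The *margin* is $\mathfrak m=e-\Gamma|R|$ with $\Gamma=2d(d+1)$. Perturbations are measured by
$$\mathsf d(z',z)=|v'-v|+\min(1,|F'-F|)\,N(F')^\gamma.$$

We use two facts on the equation $\dot\phi-\operatorname{div}(A\nabla\phi+f_1)=f_0$, with zero initial value, zero conormal flux, and $A$ bounded and uniformly elliptic. Write $Q_t=(0,t)\times\Omega$.

* **(P1)** $\|\phi\|_{C^\beta(\overline Q_t)}\le C\|(f_0,f_1)\|_{L^{d+3}(Q_t)}$, where $C$ and $\beta>0$ depend on $A$ only through its ellipticity bounds [18, Ch. VI].
* **(P2)** If $A$ is continuous, then $\|\nabla\phi\|_{L^{d+3}}\le C_A\|(f_0,f_1)\|_{L^{d+3}}$ [12]. By absorption, the constant $2C_A$ works for all continuous coefficients uniformly close to $A$.

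**Lemma 4.1 (Internal variables).** *Consider motions starting from $y_0$ with $F,\dot F$ continuous and $\det F>0$.*

*(a) Equations (2.1b,c) have a unique continuous solution, on $[0,T]$ and on each initial subinterval. It satisfies $\theta\ge\min\theta_0$. The quantity $N(F)+|\pi|$ is bounded in terms of the data and $\int_0^T\|\operatorname{sym}(\dot FF^{-1})\|_\infty$.*

*(b) Let $N(F)+|\pi|\le K$ and $\|\nabla\theta\|_{L^{d+3}}\le K$. There is $L=L(K)$ with the following property. Let $\eta<1/L$ and let a second motion satisfy $N(F')\le K'$. Divide $[0,T]$ into intervals of length at most $t_0=t_0(K,K',\eta)$. If the time average of $\mathsf d(z',z)$ over each interval is at most $\eta$ for every $x$, then*
$$\|\pi'-\pi\|_\infty+\|g'-g\|_{L^1}\le L\eta.$$

*Proof.* (a) Freeze a continuous temperature and solve (2.1b) at each $x$. By (2.3) and (A1),
$$\partial_t\log(1+W(F_{\rm el}))\le C|\operatorname{sym}(\dot FF^{-1})|.$$
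Also $|\partial_t\log|Fa||\le|\operatorname{sym}(\dot FF^{-1})|$ for every vector $a\neq0$. Thus $F$, $F_{\rm el}$, and $P$ stay in compact sets independent of the frozen temperature. Solving the resulting linear heat equation defines a continuous map on $C(\overline Q)$ with relatively compact range, by (P1). Schauder's theorem gives a solution, and $\xi\ge0$ gives the lower bound. Uniqueness follows from (P2) and the proof of (b) with $F'=F$.

(b) Let $m(t)=\sup_{Q_t}|\pi'-\pi|$ and consider times with $m(t)\le1$. Then
$$g'-g=f+O(m(t)),\qquad f=g(F',\pi')-g(F,\pi').$$
The term $h$ does not contribute to $M$, so $|g(F',\pi')|\le CN(F')^\gamma$. Together with local Lipschitz continuity this gives $|f|\le C\mathsf d(z',z)$, where $C=C(K)$. Hence
$$|P'-P|+|D'-D|\le C\eta+C\int_0^tm.$$

The difference $\theta'-\theta$ solves the linear equation with $A=\mathscr K'$, $f_1=(\mathscr K'-\mathscr K)\nabla\theta$, and $f_0=\xi'-\xi$. Split the last component of $f$ into its time averages over the completed intervals, which are $O(\eta)$, and a remainder $\tilde f$.

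By (P1), the solution $\phi$ with source $\tilde f$ is bounded in $C^\beta$ by $C(K,K')$. Since $\tilde f$ has zero averages on the completed intervals,
$$\|\phi(t)\|_{L^2}^2\le2\int_{Q_t}\tilde f\phi\le C(K,K')\,t_0^\beta.$$
Interpolation gives $\|\phi\|_\infty\le\eta$ for small $t_0$. Applying (P1) to the other terms, we find
$$m(t)^{d+3}\le C\eta^{d+3}+C\int_0^t\big(1+\|\nabla\theta\|_{L^{d+3}(\Omega)}^{d+3}\big)m^{d+3}.$$
Gronwall's lemma gives $m\le C\eta$, so $m$ never reaches $1$ if $L$ is large. The bound on $g'-g$ follows. ∎

Let $X$ be the space of $w\in H^1_0(\Omega)^d$ with $\|w\|_X:=\|\mathsf Ew\|_\infty<\infty$, extended by zero. The inequalities of Korn and Morrey give $\|w\|_{H^1}+\|w\|_{C^{1/2}}\le C\|w\|_X$. They also show that on a ball of radius $\varrho$ the field $w$ is within $C\varrho\|w\|_X$ of an infinitesimal rigid motion. Balls centred on $\partial\Omega$ then give $|w|\le C\operatorname{dist}(\cdot,\partial\Omega)\|w\|_X$.

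**Lemma 4.2 (Galerkin spaces).** *There is $C_*=C_*(\Omega)$ with the following property. Let $0<\rho\in C^\infty(\overline\Omega)$ and $u_0,a_0\in C_c^\infty(\Omega)^d$. There is a finite-dimensional space $V\subset C_c^\infty(\Omega)^d$ whose $L^2(\rho)$-orthogonal projection $\Pi$ satisfies*
$$\|\nabla(\Pi u_0-u_0)\|_\infty+\|\nabla(\Pi a_0-a_0)\|_\infty\le\tfrac14,\qquad\big\|\operatorname{sym}\big(\nabla\Pi(w\circ\phi)(\nabla\phi)^{-1}\big)\big\|_\infty\le C_*\|w\|_X.$$
*The second bound holds for all $w\in X$ and all $\phi={\rm id}+tu_0+\frac12t^2a_0+\psi$, with $t\in[0,1]$ and $\psi\in V$, such that $\nabla\phi$ and its inverse have operator norm at most $2$.*

*Proof.* Take a compactly supported $C^2$ scaling function whose integer translates are orthonormal and reproduce affine functions [7]. Form tensor products at scale $1/\lambda$, keep those supported in $\Omega$, and multiply them by $\rho^{-1/2}$. Let $V$ consist of the vector fields with components in their span.

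For $\lambda$ large depending on $\rho,u_0,a_0$, locality and Taylor's formula give, with $C$ independent of $\rho,u_0,a_0$:

1. $|\nabla\Pi f(Y)|\le C\lambda\sup_{B(Y,C/\lambda)}|f|+\lambda^{-1}\|f\|_\infty$ for bounded $f$;
2. $|\nabla(\Pi f-f)|\le\lambda^{-3/4}$ everywhere if $f$ is a component of $u_0$ or $a_0$, and at distance at least $C/\lambda$ from $\partial\Omega$ if $f=1$ or $f=Y_i$.

Both hold with room to spare. They therefore persist if the finitely many basis functions are replaced by sufficiently $C^1$-close functions in $C_c^\infty(\Omega)$, which we do.

Let $\|w\|_X\le1$. Within distance $O(1/\lambda)$ of $\partial\Omega$ we have $|w\circ\phi|\le C/\lambda$, and property 1 suffices. Around any other point,
$$w\circ\phi=b+Z\phi+O(1/\lambda),\qquad Z\text{ skew},\qquad|b|+|Z|\le C\lambda^{1/2}.$$
Since $\Pi(Z\psi)=Z\psi$, properties 1 and 2 give $\nabla\Pi(w\circ\phi)=Z\nabla\phi+O(1)$ at that point. Multiply by $(\nabla\phi)^{-1}$ and take the symmetric part. ∎

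**Proposition 4.3 (Approximate solutions).** *For every $\omega>0$ there is a process with $\mathfrak m>0$ on $\overline Q$ and $\int_\Omega e(0)\le\omega$.*

*Proof.* It suffices to obtain the bound $C\omega$ with $C=C(\Omega,T)$.

*Step 1: the motion.* For a motion with Eulerian velocity $u=v\circ y^{-1}$ define
$$\langle\mathsf r(t),w\rangle=\int_\Omega\ddot y\cdot w(y)+\tau(F_{\rm el}):\nabla w(y)\,{\rm d}x,\qquad\mathcal E(t)=\int_\Omega\tfrac12|v|^2+W(F_{\rm el})+D\,{\rm d}x.$$
By (2.3), $\dot{\mathcal E}=\langle\mathsf r,u\rangle$. We construct a motion with
$$\|\mathsf r\|_{X^*}\le(2C_*+1)\omega,\qquad\dot{\mathcal E}\le-\tfrac\omega2\|u\|_X+\omega.\tag{4.1}$$
As long as (4.1) holds, $\int_0^t\|u\|_X\le B:=2\mathcal E(0)/\omega+2T$.

Put $S_{\rm el}=\tau(F_{\rm el})F^{-\top}$. While $\int_0^t\|u\|_X\le B+1$, Lemma 4.1(a) and Korn's inequality give
$$\|\dot S_{\rm el}\|_{L^2}\le C_B(1+\|u\|_X),\qquad\|w\circ y\|_{H^1}\le C_B\|w\|_X.$$
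Fix $\eta<\log2$ with $C_B(1+C_B)\eta\le\omega/2$.

Suppose the motion is built up to a time $t_k$. Let $\rho=(1/J)\circ y^{-1}$ and $u_0=u$ at that time. Choose $a_0\in C_c^\infty(\Omega)^d$ with
$$\|a_0\circ y(t_k)-\operatorname{div}S_{\rm el}(t_k)\|_{H^{-1}}\le\eta.$$
With $V$ from Lemma 4.2, continue the motion as
$$y(t)=\phi(t)\circ y(t_k),\qquad\phi={\rm id}+(t-t_k)u_0+\tfrac12(t-t_k)^2a_0+\psi,\qquad\psi\in V.$$

The unknown $\psi$ will be driven by friction. Given $(t,\psi,\dot\psi)$, choose a point $Y$ and a symmetric matrix $Z$ with $|Z|=1$ and $Z:\nabla\dot\phi(\nabla\phi)^{-1}(Y)=\|u\|_X$. Define $b\in V$ by
$$\int_\Omega\rho\,b\cdot f=-Z:\nabla\Pi f\,(\nabla\phi)^{-1}(Y)\qquad\text{for all }f\in L^2.$$
By Lemma 4.2,
$$\sup_{\|w\|_X\le1}\Big|\int_\Omega\rho\,b\cdot(w\circ\phi)\Big|<2C_*,\qquad\int_\Omega\rho\,b\cdot\dot\phi<-\|u\|_X+1.\tag{4.2}$$
These conditions are convex in $b$ and persist for nearby $(t,\psi,\dot\psi)$. A partition of unity gives a smooth bounded function $b(t,\psi,\dot\psi)$ satisfying (4.2) wherever $t-t_k\le1$ and $(\nabla\phi)^{\pm1}$ have operator norm below $2$.

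Solve $\ddot\psi=\omega b$ with zero initial data until the time $t_{k+1}$ at which $\int_{t_k}^t(1+\|u\|_X)=\eta$, or until $T$. Up to that time the two operator norms are at most $\exp\eta<2$, so the solution exists.

The terms with $a_0$ and $S_{\rm el}$ contribute at most $C_B(1+C_B)\eta\le\omega/2$ to $\|\mathsf r\|_{X^*}$. With (4.2) this proves (4.1) on $[t_k,t_{k+1}]$. After at most $1+(B+T)/\eta$ steps we reach $T$.

The acceleration has finitely many jumps in time. Mollify it in time and integrate twice from the same initial data. Then $(y,v,F,\pi)$ changes by a uniformly small amount, by Lemma 4.1(b). The unit ball of $X$ is equicontinuous and the Cauchy stress $\sigma=(\tau(F_{\rm el})/J)\circ y^{-1}$ is uniformly continuous. Hence the new residual is a time average of the old one, up to an error uniformly small in $X^*$. We obtain a smooth motion with $\|\mathsf r\|_{X^*}\le C\omega$ and $\mathcal E\le\mathcal E(0)+C\omega$.

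*Step 2: the stress.* Solving the Dirichlet problem for $\operatorname{div}\mathsf E$ gives a smooth symmetric field $\sigma_*$ with $\operatorname{div}\sigma_*=(\ddot y/J)\circ y^{-1}$. Then
$$\int_\Omega(\sigma-\sigma_*):\mathsf Ew=\langle\mathsf r,w\rangle\qquad(w\in X).$$
Let $\mathcal Z$ be the space of smooth symmetric divergence-free fields on $\overline\Omega$. By elliptic regularity, $\mathcal Z$ is dense in the $L^2$-orthogonal complement of $\mathsf E(H^1_0)$ among symmetric fields. Its annihilator in $L^\infty$ is therefore $\mathsf E(X)$. By the Hahn–Banach theorem,
$$\operatorname{dist}_{L^1}\big(\sigma(t)-\sigma_*(t),\mathcal Z\big)=\|\mathsf r(t)\|_{X^*}.$$
Using a partition of unity in time, we add to $\sigma_*$ a smooth $\mathcal Z$-valued function so that $\|\sigma-\sigma_*\|_{L^1(\Omega)}\le C\omega$ at all times. Then $S=\sigma_*(y)\operatorname{Cof}F$ satisfies $\ddot y=\operatorname{div}S$ and $\|R(t)\|_{L^1}\le C\omega$.

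*Step 3: the energy.* Choose a smooth $H>\frac12|v|^2+W(F_{\rm el})+D+\Gamma|R|$, within $\omega$ of the right-hand side. Add a positive function of time so that $\int_\Omega H(t)=\mathcal E(0)+C\omega$ is constant. Finally let $\Phi=\nabla\varphi$, where $-\Delta\varphi=\dot H$ with the Neumann condition. ∎

## 5 Convex integration, convergence

We first work with constant states and a fixed $\pi$. A state $z_*$ is a *pulse* for $z$ if $R(z_*)=0$, $e(z_*)=0$, and
$$z_*-z=(-ca,\ a\otimes n,\ [S],\ [H],\ c[H]\ell),\qquad c>0,\quad[S]n=c^2a,\quad\ell\cdot n=1.$$
These relations give the jump conditions across the moving plane $n\cdot x=ct$. Along the line through $z$ and $z_*$,
$$(S+\alpha[S])(F+\alpha a\otimes n)^\top=SF^\top+\alpha\big([S]F^\top+Sn\otimes a\big)+\alpha^2c^2a\otimes a.\tag{5.1}$$
This matrix is symmetric for $\alpha=0$ and $\alpha=1$, hence for all $\alpha$. For a unit vector $m$ put
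$$\mathsf g^-(m)=\big(-m\otimes m,\tfrac12\big),\qquad\mathsf g^+(m)=\big(\mathbb I-m\otimes m,\tfrac12+\tfrac1s\big).$$

**Lemma 5.1 (Compressive and tensile pulses).** *Let $|v|+N(F)+|S|+|H|+|\pi|\le K$ and $|m|=1$. For each sign and all large $\Lambda$ there is a pulse with $n=F^\top m$ and $\ell=F^{-1}m$. With $E=c^2|a|^2$, it satisfies, uniformly as $\Lambda\to\infty$,*
$$c\to\infty,\quad E\ge\Lambda^s/C,\quad([S]F^\top,[H])=E\big(\mathsf g^\pm(m)+o(1)\big),\quad S_*^\top a=E(\ell+o(1)).$$
*Moreover $N\le C\Lambda$ on the segment $[F,F_*]$, and $a,c,[S],[H]$ are bounded in terms of $K$ and $\Lambda$.*

*Proof.* Let $j=\Lambda^{\pm1}$ and $\mathsf p=Jh'(Jj)$. For $b\perp m$ with $|b|\le1$ set
$$a=(j-1)(m+b),\qquad F_*=(\mathbb I+a\otimes m)F,\qquad S_*=\tau(F_*P^{-1})F_*^{-\top}.$$
Then $\det F_*=Jj$ and $F_*^{-1}=F^{-1}(\mathbb I-a\otimes m/j)$. Hence $N\le C\Lambda$ at $F_*$, and likewise on the whole segment. Since $|j\mathsf p|$ is comparable to $\Lambda^s$ and $s>p$, (A2) gives
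$$S_*F_*^\top=j\mathsf p\,(\mathbb I+o(1)),\qquad F_*^\top S_*=j\mathsf p\,(\mathbb I+o(1)).\tag{5.2}$$

As $F_*^{-\top}n=m/j$, the traction jump is $\mathsf t(b)=(S_*-S)n=\mathsf p(m+o(1))$. By Brouwer's theorem, the map $b\mapsto\mathsf t(b)/(\mathsf t(b)\cdot m)-m$ has a fixed point, and $b=o(1)$. For this $b$ we have $[S]n=c^2a$ with
$$c^2=\frac{\mathsf p}{j-1}(1+o(1))>0,\qquad E=\mathsf p(j-1)(1+o(1)).$$
Thus $E\ge\Lambda^s/C$, and $c\to\infty$ because $s>2$. Define $v_*=v-ca$, then $H_*$ by $e(z_*)=0$, and $\Phi_*=\Phi+c[H]\ell$.

By (5.2),
$$S_*F^\top=\mathsf p(\mathbb I+o(1))(j\mathbb I-m\otimes a),$$
which gives the formula for $[S]F^\top$. By l'Hôpital's rule, $W(F_*P^{-1})=|j\mathsf p|(1/s+o(1))$. This equals $E(1/s+o(1))$ in tension and $o(E)$ in compression. The jump in kinetic energy is $E/2+O(E^{1/2})$, so the formula for $[H]$ follows.

Finally $a=F_*F^{-1}a/j$. Hence $S_*^\top a=(F_*^\top S_*)^\top F^{-1}a/j=E(\ell+o(1))$. ∎

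Since $s>\gamma$, these pulses are almost invisible to the flow rule: on $[z,z_*]$ the distance $\mathsf d$ to any bounded state is at most $C(\Lambda^\gamma+E^{1/2})=o(E)$. Put
$$\vartheta=\frac{s-2}{s+2}\in(0,1).$$

**Lemma 5.2 (Chains of pulses).** *For every $K$ there are a continuous nondecreasing function $\kappa$ and, for $\eta,\sigma\in(0,1)$, numbers $K_1(K,\eta)$ and $I_0(K,\eta,\sigma)$ with the following property. Let $|z|+N(F)+|\pi|\le K$ and $\mathfrak m(z)\ge\eta$, and write $e=e(z)$. Then there are states $z^0=z,\dots,z^I$, with $I\le I_0$, and pulses $z^i_*$ for $z^i$ such that*
$$z^{i+1}=z^i-\mu_i(z^i_*-z^i),\qquad0<\mu_i\le\sigma,$$
*and:*

*(a) the states on $[z^{i+1},z^i_*]$, their values of $N$, and the vectors $c\ell$ are bounded by $K_1$;*

*(b) $\mathfrak m(z^i)\ge-\sigma$ and $|e(z^I)|\le\sigma$;*

*(c) $\mathsf d(\cdot,z)\le\eta$ on each $[z^i,z^{i+1}]$, and $\sum_i\mu_i\max_{[z^i,z^i_*]}\mathsf d(\cdot,z)\le\eta$;*

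*(d) $|q(z^I)|+\sum_i\mu_i|q(z^i_*)|\le\vartheta|q(z)|+\kappa(e/\eta)e$ and $\sum_i\mu_i|z^i_*-z^i|\le|q(z)|+\kappa(e/\eta)e$.*

*Proof. Step 1: the flux defect.* If $q=q(z)\ne0$, take the tensile pulse with $m=Fq/|Fq|$, and set $\mu=|Fq|/(c[H])$. Then $\mu c[H]\ell=q$ and $\mu E=O(1/c)\to0$.

The state $z-\mu(z_*-z)$ therefore has last component $\Phi-q$, and its other components differ from those of $z$ by $o(1)$. Its flux defect is $o(1)$. Inside the pulse, Lemma 5.1 gives
$$\mu q(z_*)=\mu\big(\Phi+c[H]\ell+S_*^\top v-cS_*^\top a\big)=\Big(1-\frac E{[H]}\Big)q+o(1)=-\vartheta q+o(1).$$
The contributions to (c) are $o(1)$ as well.

Fix $\Lambda=\Lambda(K,\eta)$ so that all these errors are a small fraction of $\eta\le e$. The new state has positive margin, energy defect at most $2e$, and flux defect at most $e$. The same $z_*$ is a pulse for every point between $z$ and the new state. We may thus divide the step into equal parts with $\mu_i\le\sigma$ and $\sum\mu_i\le\mu$.

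*Step 2: the other defects.* A *step of weight* $\mathsf w\le1$ is one with $\mu=\mathsf w/E$. By Lemma 5.1 it changes $(R,e)$ by
$$-\mathsf w\big(\mathsf g^\pm(m)+O(\epsilon_\Lambda)\big),\qquad\text{where }\epsilon_\Lambda\to0\text{ as }\Lambda\to\infty.$$
It changes $(v,F)$ by $O(\mathsf w\epsilon_\Lambda)$ and contributes $O(\mathsf w\epsilon_\Lambda)$ to the sum in (c).

Let the current defects satisfy $\tilde e\ge\Gamma|\tilde R|$. Let $r_i$ and $m_i$ be the eigenvalues and orthonormal eigenvectors of $2\tilde R$. Then
$$(2\tilde R,\tilde e)=\sum_{i=1}^d\big((d-1)b-r_i\big)\mathsf g^-(m_i)+b\sum_{i=1}^d\mathsf g^+(m_i),\qquad b=\frac{2\tilde e+2\operatorname{tr}\tilde R}{d^2+2d/s}.$$
The choice of $\Gamma$ gives $b\ge\tilde e/(d^2+d)\ge|r_i|$. The coefficients are therefore nonnegative, and their sum is at most $2\tilde e$.

A *round* consists of the corresponding $2d$ steps, with weights equal to these coefficients times a small number $\rho$. Steps of weight zero are omitted. After a round the defects are
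$$\big((1-2\rho)\tilde R,\ (1-\rho)\tilde e\big)+O(\epsilon_\Lambda\rho\tilde e).$$
For small $\epsilon_\Lambda$ the margin is again nonnegative, and the energy defect is at most $(1-\rho/2)\tilde e$. During the round the margin is at least $-C\rho\tilde e$. Repeat until the energy defect is at most $\sigma$. The total weight of all rounds is at most $8e$.

Choose $\Lambda$ so that $C\epsilon_\Lambda\le1$ and $C\epsilon_\Lambda e\le\eta$, with $C=C(K)$ large. This choice depends only on $K$ and $e/\eta$. By induction, $(v,F)$ stays near its initial value and $R,e$ stay bounded, so Lemma 5.1 applies uniformly throughout. This proves (c).

Moreover, the sum of $\mu_i|z^i_*-z^i|$ over Step 2 is at most $C(K,\Lambda)e$. The same bound follows for the sum of $\mu_i|q(z^i_*)|$ and for the change of $q$. This proves (a) and (d), with constants independent of $\rho$. Finally, choosing $\rho$ small in terms of $K$ and $\sigma$ gives (b) and $\mu_i\le\sigma$, and bounds the number of steps. ∎

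**Lemma 5.3 (Localized waves).** *Let $z$ be a process, $O\subset Q$ open, $c>0$, and $a,n,\ell\in\mathbb R^d$ with $\ell\cdot n=1$. Let $\hat S$ be a smooth matrix field on $O$ such that*
$$\hat Sn=c^2a,\qquad\hat SF^\top+Sn\otimes a\ \text{ is symmetric}.\tag{5.3}$$
*Let $\alpha,\beta$ be smooth functions of $(t,x,\zeta)$, compactly supported in $O$, and $1$-periodic with zero mean in $\zeta$. Assume $\det(F+\alpha a\otimes n)>0$. Then for large $\lambda$ there are processes with $y^\lambda-y=O(1/\lambda)$ and, uniformly on $\overline Q$,*
$$z^\lambda=z+(-c\alpha a,\ \alpha a\otimes n,\ \alpha\hat S,\ \beta,\ c\beta\ell)\big|_{\zeta=\lambda(n\cdot x-ct)}+O(\lambda^{-1/2}).$$
*Outside $O$ only $S$ changes, and only at times that occur in $O$.*

*Proof.* Let $\alpha_2$ and $\beta_1$ be the second and first zero-mean primitives of $\alpha$ and $\beta$ in $\zeta$. Evaluate $\Psi=(c\lambda)^{-2}\alpha_2\hat S$ and $\psi=\lambda^{-1}\beta_1\ell$ at $\zeta=\lambda(n\cdot x-ct)$, and put
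$$y^\lambda=y+\operatorname{div}\Psi,\qquad\tilde S=S+\ddot\Psi,\qquad H^\lambda=H+\operatorname{div}\psi,\qquad\Phi^\lambda=\Phi-\dot\psi.$$
Both balance laws hold exactly, and the expansion holds with error $O(1/\lambda)$.

It remains to restore symmetry. By (5.1) and (5.3), $A=\operatorname{skw}(\tilde S(F^\lambda)^\top)$ satisfies $A=O(1/\lambda)$ and $\nabla A=O(1)$. The compactly supported Eulerian field $\hat A=(A/J^\lambda)\circ(y^\lambda)^{-1}$ obeys the same bounds. Hence $\|\hat A\|_{C^{1/2}}=O(\lambda^{-1/2})$.

Let $w=\Delta^{-1}\operatorname{div}\hat A$ on $\mathbb R^d$. Since $\hat A$ is skew, $\operatorname{div}w=0$, and so $\operatorname{div}(2\mathsf Ew)=\operatorname{div}\hat A$. By the Schauder estimate, $\mathsf Ew=O(\lambda^{-1/2})$. By the Piola identity, the stress
$$S^\lambda=\tilde S+(2\mathsf Ew-\hat A)(y^\lambda)\operatorname{Cof}F^\lambda$$
has the same divergence as $\tilde S$, and $S^\lambda(F^\lambda)^\top$ is symmetric. ∎

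A process has *size at most $K$* if $|z|+N(F)+|\pi|\le K$ on $\overline Q$ and $\|\nabla\theta\|_{L^{d+3}}\le K$.

**Proposition 5.4 (One stage).** *For every $K$ there are a continuous nondecreasing function $\kappa_K\ge1$ and, for $\delta\in(0,1)$, a number $K'(K,\delta)$ with the following property. Let $z$ be a process of size at most $K$ with $\mathfrak m\ge\delta$. For every $\sigma>0$ there is a process $z'$ with $H'(0)=H(0)$, $|z'|+N(F')\le K'$, and*
$$\mathfrak m'\ge-\sigma,\qquad\|e'\|_{L^1}\le\sigma,\qquad\|y'-y\|_\infty\le\sigma,\tag{5.4a}$$
$$\|\pi'-\pi\|_\infty+\big\|(g',v',F',F'^{-1})-(g,v,F,F^{-1})\big\|_{L^1}\le\delta,\tag{5.4b}$$
$$\|q'\|_{L^1}\le\vartheta\|q\|_{L^1}+\mathcal C,\qquad\|z'-z\|_{L^1}\le\|q\|_{L^1}+\mathcal C,\qquad\mathcal C:=\int_Q\kappa_K(e/\delta)\,e.\tag{5.4c}$$

It is essential that $K'$ does not depend on $\sigma$.

*Proof.* Take $\eta=\delta/L_1$ with $L_1=L_1(K)\ge2$ large. Then the hypotheses of Lemma 4.1(b), with $5\eta$ in place of $\eta$, imply (5.4b). They also imply that replacing $\pi$ by $\pi'$ changes $e(z)$ and $\mathfrak m(z)$ by at most $\delta/2$.

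Let $K_1=K_1(K+1,\eta)$. Let $B$ bound $|\mathfrak m|$ on the states in Lemma 5.2(a). It suffices to prove (5.4a) with $C(K,\delta)\sigma$ in place of $\sigma$, for small $\sigma$.

Divide $[0,T]$ into intervals of length at most $\omega$. In this proof, $o(1)$ denotes errors that vanish uniformly as $\omega\to0$, with $z,\delta,\sigma$ fixed. We treat the intervals in chronological order.

*Step 1: cells.* Suppose waves have been inserted before the interval $(t_1,t_2)$, respecting the hypotheses of Lemma 4.1(b). Then $\pi'(t_1,\cdot)$ is continuous and will not change any more.

Split $\Omega$, up to a null set, into finitely many open sets of diameter at most $\omega$ on which $\pi'(t_1,\cdot)$ oscillates by at most $\omega$. Let $O_0$ be the product of $(t_1,t_2)$ with one of these sets. Freeze $(\bar z,\bar\pi)=(z,\pi')(t_1,\bar x)$ at a point $\bar x$ of the set. Its margin is at least $\delta/2\ge\eta$, so Lemma 5.2 provides a chain starting from $\bar z$.

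*Step 2: waves.* Suppose the current process equals $z^i+o(1)$ on an open set $O_i\subset O_0$. Let $a,n,c,\ell,[S],[H]$ belong to the pulse $z^i_*$. With the current fields $F$ and $S$, put
$$A=\operatorname{skw}\big([S]F^\top+Sn\otimes a\big)=o(1),\qquad m=F^{-\top}n/|F^{-\top}n|.$$
Then
$$\hat S=[S]-(A-Am\otimes m-m\otimes Am)F^{-\top}=[S]+o(1)$$
satisfies (5.3). Choose three auxiliary functions.

* $\chi\in C_c^\infty(O_i;[0,1])$ equals $1$ on an open set that misses at most $\omega|O_0|$ of $O_i$.
* $f$ is smooth and $1$-periodic, with zero mean and values in $[-\mu_i,1]$. In each period it equals $-\mu_i$ outside an interval of length $2\mu_i$, and it takes only the values $-\mu_i$ and $1$ outside a set of measure $\omega$. A mollified step function will do.
* $\varpi\in C_c^\infty((0,1);[0,1])$ equals $1$ on $[\omega,1-\omega]$.

Apply Lemma 5.3 with
$$\alpha=\chi f(\zeta),\qquad\beta=[H]\alpha+B\Big(\varpi(\alpha)-\int_0^1\varpi(\alpha)\,{\rm d}\zeta\Big).$$
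The second term of $\beta$ lends energy to the transition layers. The integral in it is at most $2\mu_i$ everywhere, and at most $\omega$ where $\chi=1$.

Let $O_{i+1}$ and $O_i^*$ be the interiors of the sets where $\chi=1$ and $f=-\mu_i$ or $f=1$, respectively. There the new process equals $z^{i+1}+o(1)$ and $z^i_*+o(1)$, respectively. For large $\lambda$,
$$|O_i^*|\le\mu_i|O_0|,\qquad|O_i\setminus(O_{i+1}\cup O_i^*)|\le3\omega|O_0|.\tag{5.5}$$
Since $c>0$, for *every* $x$ the fraction of times in $(t_1,t_2)$ with $f\ne-\mu_i$ is at most $3\mu_i$, again for large $\lambda$.

Do this for $i=0,\dots,I-1$ in every cell. Choose the frequencies so that the remainders from Lemma 5.3, and the changes of $y$, sum to at most $\omega$ over the whole construction. Since $I\le I_0$, the accumulated errors are still $o(1)$.

*Step 3: estimates.* At each point of the cell, the final state is within $o(1)$ of a state
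$$z^i+\alpha(z^i_*-z^i)+B\Big(\varpi(\alpha)-\int_0^1\varpi(\alpha)\,{\rm d}\zeta\Big)(0,0,0,1,c\ell),\qquad-\mu_i\le\alpha\le1.\tag{5.6}$$
This gives a bound $K'$ independent of $\sigma$. By Lemma 5.2(c), the time average of $\mathsf d(z',z)$ is at most $\eta+3\eta+o(1)\le5\eta$ for every $x$. For small $\omega$ the hypotheses of Lemma 4.1(b) thus propagate to the next interval, and (5.4b) follows.

In particular $g'$ is bounded in terms of $K$ and $K'$. Hence $(P',D')$ differs from its frozen value by $o(1)$ on the cell, and we may compute the defects with $\bar\pi$.

If $\omega\le\alpha\le1-\omega$, the margin of (5.6) is at least $-2B\sigma$, by the choice of $B$. Otherwise (5.6) is within $C\sigma+o(1)$ of $z^i$ or of $z^i_*$. Thus $\mathfrak m'\ge-C\sigma$ everywhere. Since $e(z^i_*)=0$ and $|e(z^I)|\le\sigma$, (5.5) gives $\|e'\|_{L^1}\le C\sigma$. This proves (5.4a).

By (5.5), the averages of $|q'|$ and $|z'-z|$ over the cell are at most
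$$|q(z^I)|+\sum_i\mu_i|q(z^i_*)|+o(1)\qquad\text{and}\qquad2\sum_i\mu_i|z^i_*-z^i|+o(1),$$
respectively. On the cell, $e(\bar z,\bar\pi)\le2e$, $q(\bar z)=q+o(1)$, and $o(1)\le\delta\le e$. Lemma 5.2(d) now gives (5.4c) with $\kappa_K(x)=1+4\kappa(2L_1x)$, once we normalize the $L^1$-norm of state fields as $\|z\|_{L^1}=\frac12\int_Q|z|$. ∎

*Proof of Theorem 3.2.* (a) *Iteration.* Let $z_1$ be given by Proposition 4.3 with $\omega/2$, and let $K_1$ now denote its size. Take $\delta_1\le\min\mathfrak m_1$ so small that (P2) holds with a single constant for $\mathscr K(P,\theta)$ whenever $\|\pi-\pi_1\|_\infty\le2\delta_1$.

Suppose $z_k$ has size at most $K_k$ and margin at least $\delta_k$. We shall apply Proposition 5.4 and obtain $z_{k+1}$ by adding the constant $2\delta_{k+1}$ to $H'$. The parameters are chosen in the following order.

1. By (P2) and the bound $K'$, the size of $z_{k+1}$ is at most a number $K_{k+1}$ independent of $\sigma$ and $\delta_{k+1}$.
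2. Choose $\delta_{k+1}\le\delta_k/2$ with $2\delta_{k+1}\kappa_{K_{k+1}}(2)|Q|<2^{-k}$.
3. As $\sigma\to0$, the defect $e'$ stays bounded and tends to zero in $L^1$. Choose $\sigma=\sigma_k\le\delta_{k+1}$ so small that
$$\mathcal C_{k+1}:=\int_Q\kappa_{K_{k+1}}(e_{k+1}/\delta_{k+1})\,e_{k+1}\le2^{-k}.$$

Then $\mathfrak m_{k+1}\ge\delta_{k+1}$, and the induction continues. Let $c_j>0$ satisfy $|y_j(t,x)-y_j(t,x')|\ge c_j|x-x'|$. We also require $\sigma_k\le2^{-k-2}c_j/j$ for all $j\le k$.

*Convergence.* The numbers $\mathcal C_k$ are summable and $\vartheta<1$. By (5.4c), both $\sum\|q_k\|_{L^1}$ and $\sum\|z_{k+1}-z_k\|_{L^1}$ are finite. With (5.4a,b) it follows that $z_k$, $F_k^{-1}$, and $g_k$ converge in $L^1$, while $y_k$ and $\pi_k$ converge uniformly. In particular $J>0$ a.e. in the limit.

Since $\Gamma|R_k|\le e_k$ and $\|e_k\|_{L^1}\le\mathcal C_k$, all three defects tend to zero. Along an a.e. convergent subsequence we obtain (2.1b), $\dot D=\xi$, and
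$$S=\tau(F_{\rm el})F^{-\top},\qquad H=\tfrac12|v|^2+W(F_{\rm el})+D,\qquad\Phi=-S^\top v.$$

The two linear balance laws pass to the limit. This gives the Lagrangian momentum balance and (3.2), with
$$e_{\rm in}=e_1(0)+2\sum_{k\ge2}\delta_k.$$
Its integral is at most $\omega$ for small $\delta_1$. Since $\int_\Omega H(t)$ is constant and $D\ge0$, the energy is bounded in time.

By (A1), $|v_k|^2+|S_kF_k^\top|\le C(1+H_k)$, and $H_k$ converges in $L^1$. Testing $\ddot y_k=\operatorname{div}S_k$ with $w(t,y_k)$ and using Vitali's theorem gives (3.1). Testing the heat equation with $\theta_k$ bounds $\nabla\theta_k$ in $L^2$, so this equation passes to the limit too.

Finally $\|y-y_j\|_\infty\le c_j/(4j)$, so $y(t,x)\ne y(t,x')$ whenever $|x-x'|\ge1/j$. Thus $y(t)$ is injective. As a uniform limit of homeomorphisms of $\overline\Omega$ it is also onto, and hence a homeomorphism.

(b) Work on $[0,T+1]$ with $\omega=1/j$. Choose $t_1\in(0,1)$ so that the fields $(y,v,F,\pi)$ of $z_1$ stay within $1/j$ of their initial values on $[0,t_1]$. By (5.4a,b), for small $\delta_1$ the solution differs from $z_1$ by at most $1/j$ uniformly in $(y,\pi)$, and by at most $t_1/j$ in $L^1(Q)$ in $(v,F)$.

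There is therefore a Lebesgue point $t_*\in(0,t_1)$ of $t\mapsto z(t)\in L^1(\Omega)$ at which $e=0$ a.e. and $(v,F)$ is within $C/j$ of $(v_0,\nabla y_0)$ in $L^1(\Omega)$. Restarted at $t_*$, the solution is conservative. Its initial energy is at most $\int_\Omega E_0+1/j$.

By Fatou's lemma, the kinetic and elastic energies of the new data converge separately. By Scheffé's lemma their densities converge in $L^1$, and hence $v_0^j\to v_0$ in $L^2$. ∎

## 6 The limit of small elastic strains

We now assume (A1), (B1), (B2), and consider arbitrary weak solutions for (2.5) with $\int_\Omega(E_0+e_{\rm in})\le C$. The index $\varepsilon$ on the solutions is omitted, and $\tau$, $M$ refer to the unscaled $W$. Put
$$\mathsf M=\varepsilon^{-2}\,\mathsf R\,M(F_{\rm el})\,\mathsf R^\top,\qquad\mathsf G=\mathsf R\,\dot PP^{-1}\mathsf R^\top=G_\varepsilon(\theta,\mathsf M).$$
Then $\xi=|\mathsf M||\mathsf G|\ge2\nu_0|\mathsf G|^2$, and (3.2) gives
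$$\operatorname*{ess\,sup}_t\int_\Omega\big(|v|^2+\varepsilon^{-2}W(F_{\rm el})\big)+\int_Q\big(\xi+|\mathsf G|^2\big)\le C.$$
By (B1), it follows that
$$F_{\rm el}F_{\rm el}^\top-\mathbb I,\quad F_{\rm el}-\operatorname{Cof}F_{\rm el},\quad J-1,\quad J^{-1}-1\quad\text{are }O(\varepsilon)\text{ in }L^\infty(0,T;L^2).\tag{6.1}$$

For each $\varepsilon$ the field $P$ is bounded. For a.e. $t$, the map $y(t)$ is therefore a $W^{1,7}$ homeomorphism with $J>0$ a.e. It preserves null sets in both directions, and the change-of-variables formula holds. By (6.1), the Eulerian density $\rho=(1/J)\circ y^{-1}$ tends to $1$ in $L^\infty(0,T;L^2)$.

**Proposition 6.1 (The plastic rate becomes the strain rate).** *Along a subsequence there is a divergence-free $u\in L^2(0,T;H^1_0(\Omega)^d)$ such that, for all $\varphi\in L^4(Q)$,*
$$\int_Qv\,\varphi(t,y)\to\int_Qu\,\varphi,\qquad\int_Q\operatorname{sym}\mathsf G\;\varphi(t,y)\to\int_Q\mathsf Eu\;\varphi.$$
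*The convergence is uniform for $\varphi$ in compact subsets of $L^4(Q)$. Moreover, $\varepsilon^{-2}\operatorname{dev}\tau(F_{\rm el})-\mathsf M\to0$ in $L^1(Q)$.*

*Proof.* Since $\|\varphi(t,y)\|_{L^2}\le C\|\varphi\|_{L^4}$, it suffices to consider $\varphi\in C_c^\infty(Q)$. For $0\le\mathsf t\le\varepsilon$, a superscript $+$ denotes evaluation at time $t+\mathsf t$. A bar denotes the average over $(t,t+\varepsilon)$. We work on $t<T-\varepsilon$.

*Step 1: rigidity of increments.* Let $\phi=y^+\circ y^{-1}$. By the Piola identity, $\phi-{\rm id}$, extended by zero, belongs to $W^{1,1}(\mathbb R^d)$, and
$$\nabla\phi(y)=F^+F^{-1}=F_{\rm el}^+\,(P^+P^{-1})\,F_{\rm el}^{-1}.\tag{6.2}$$
Let $\mathsf m=\overline{|\mathsf G|}$. This function is bounded in $L^2$, and $\varepsilon\mathsf m\le1$ by (2.5). The flow rule gives $|P^+P^{-1}-\mathbb I|\le C\varepsilon\mathsf m$. Consequently
$$J\operatorname{dist}^2\big(\nabla\phi(y),{\rm SO}(d)\big)\le C\big(W(F_{\rm el})+W(F_{\rm el}^+)+\varepsilon^2\mathsf m^2\big).$$
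Where both energies are at most $1$, this follows from Lipschitz continuity. Elsewhere it follows from Young's inequality and the exponent $7$ in (B1).

The rigidity estimate of [14] states that on a ball,
$$\min_{Z\in{\rm SO}(d)}\|\nabla\phi-Z\|_{L^2}\le C\|\operatorname{dist}(\nabla\phi,{\rm SO}(d))\|_{L^2}.$$
Apply it on a ball containing $\overline\Omega$. As $\phi={\rm id}$ outside $\Omega$, we may take $Z=\mathbb I$. Hence $u_\varepsilon=(\phi-{\rm id})/\varepsilon$ is bounded in $L^2(H^1_0)$, uniformly in $\mathsf t$.

By (6.1), $A=\nabla u_\varepsilon(y)$ is bounded in $L^{4/3}$. Then (6.2) shows that $\mathsf R^+-\mathsf R\to0$ in measure, hence in $L^2$, uniformly in $\mathsf t$.

*Step 2: identification.* We have $\|y^+-y\|_{L^2}\le C\varepsilon$. Shifting time onto the test function therefore gives
$$\int(f^+-f)\,\varphi(t,y)\to0,\qquad\int(\bar f-f)\,\varphi(t,y)\to0\tag{6.3}$$
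for every family $f$ bounded in $L^2(Q)$.

Take $\mathsf t=\varepsilon$ and extract $u_\varepsilon\rightharpoonup u$ in $L^2(H^1_0)$. Since $u_\varepsilon(y)=\bar v$ and $\rho\to1$ in $L^2$, (6.3) gives the first limit. Likewise $\int A\,\varphi(t,y)\to\int\nabla u\,\varphi$.

Put $B=(F_{\rm el}F_{\rm el}^\top-\mathbb I)/(2\varepsilon)$, which is bounded in $L^2$. By (6.2) and the flow rule,
$$F_{\rm el}^+=(\mathbb I+\varepsilon A)\,F_{\rm el}\,\big(\mathbb I-\varepsilon\overline{\dot PP^{-1}}+O(\varepsilon^2\mathsf m^2)\big).$$
Expand $F_{\rm el}^+(F_{\rm el}^+)^\top$ on the sets where $|A|+|B|+\mathsf m$ is bounded. This shows that
$$B^+-B-\operatorname{sym}A+\operatorname{sym}\big(\mathsf R\,\overline{\dot PP^{-1}}\,\mathsf R^\top\big)\to0$$
in measure. All terms are bounded in $L^{4/3}$, so the convergence holds in $L^1$. By Step 1, the last term differs from $\operatorname{sym}\bar{\mathsf G}$ by $o(1)$ in $L^1$. Testing with $\varphi(t,y)$ and using (6.3) gives the second limit. Since $\mathsf G$ is trace-free, $\operatorname{div}u=0$.

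*Step 3: the stress.* Write $F_{\rm el}=\mathsf V\mathsf R$. Then
$$\varepsilon^{-2}\operatorname{dev}\tau(F_{\rm el})=\mathsf V^{-1}\mathsf M\mathsf V.$$
This matrix is symmetric and similar to $\mathsf M$, so its norm is at most $|\mathsf M|$. Since $\mathsf V\to\mathbb I$ in measure, its difference from $\mathsf M$ tends to zero in $L^1$ on $\{|\mathsf M|\le L\}$. For large $L$, on the complement we have $|\mathsf G|\ge c\min(L,1/\varepsilon)$, and so $|\mathsf M|\le C\xi/\min(L,1/\varepsilon)$. Let $\varepsilon\to0$ and then $L\to\infty$. ∎

*Proof of Theorem 3.3.* It suffices to argue along a subsequence as in Proposition 6.1. In integrals over the reference configuration, $U$, $\Sigma$, $\Theta$, and their derivatives are evaluated at $(t,y)$. Put
$$\mathcal H(t)=\int_\Omega\tfrac12|v-U|^2+W_\varepsilon(F_{\rm el}),\qquad\zeta=\theta-\Theta,\qquad\mathcal T(t)=\int_\Omega\log\cosh\zeta.$$
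Note that $\tanh^2\zeta\le2\log\cosh\zeta$.

*Step 1: relative mechanical energy.* Preimages of null sets under $y$ are null. By approximation, (3.1) and the chain rule for $|U(t,y)|^2$ therefore hold for the Lipschitz field $U$. Let $f=\partial_tU+\nabla U\,U$. Combining these two identities with (3.2) and (3.3) gives, for a.e. $t$,
$$\mathcal H(t)+\int_{Q_t}\xi=o(1)+\int_{Q_t}\Big(\varepsilon^{-2}\operatorname{dev}\tau(F_{\rm el}):\mathsf EU-(v-U)\cdot f-(v-U)\cdot\nabla U(v-U)\Big).$$

Testing (2.6) with $u-U$ shows that $-\int_{Q_t}(u-U)\cdot f=\int_{Q_t}\Sigma:(\mathsf Eu-\mathsf EU)$ in Eulerian variables. By Proposition 6.1, the integrals $-\int_{Q_t}(v-U)\cdot f$ and $\int_{Q_t}\Sigma:(\mathsf G-\mathsf EU)$ thus have the same limit, uniformly in $t$. Since $\xi=\mathsf M:\mathsf G$, we obtain
$$\mathcal H(t)+\int_{Q_t}(\mathsf M-\Sigma):(\mathsf G-\mathsf EU)\le o(1)+C\int_0^t\mathcal H.\tag{6.4}$$

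*Step 2: monotonicity.* Let $\beta(Z)=Z/\sqrt{1-\varepsilon^2|Z|^2}$. The two flow rules mean that
$$\mathsf M=\sigma_{\rm Y}(\theta)\mathsf n+2\nu(\theta)\beta(\mathsf G),\qquad\Sigma=\sigma_{\rm Y}(\Theta)\mathsf N+2\nu(\Theta)\mathsf EU,$$
where $\mathsf n$ and $\mathsf N$ are subgradients of $|\cdot|$ at $\mathsf G$ and $\mathsf EU$. Since $\beta-{\rm id}$ is monotone,
$$\mathcal D:=\big(\beta(\mathsf G)-\beta(\mathsf EU)\big):(\mathsf G-\mathsf EU)\ge|\mathsf G-\mathsf EU|^2.$$
The coefficients at $\theta$ and at $\Theta$ differ by at most $C|\tanh\zeta|$, and $\beta(\mathsf EU)=\mathsf EU+O(\varepsilon^2)$. Hence
$$(\mathsf M-\Sigma):(\mathsf G-\mathsf EU)\ge\nu_0\mathcal D-C(\tanh^2\zeta+\varepsilon).\tag{6.5}$$

We also have
$$|\xi-\Sigma:\mathsf EU|\le C\big(\mathcal D+\mathcal D^{1/2}+|\tanh\zeta|+\varepsilon\big).\tag{6.6}$$
Indeed, $\xi=\sigma_{\rm Y}(\theta)|\mathsf G|+2\nu(\theta)\beta(\mathsf G):\mathsf G$. Where $|\mathsf G|\le4\|\mathsf EU\|_\infty+1$, (6.6) follows from Lipschitz continuity. Elsewhere $\mathcal D\ge\frac12\beta(\mathsf G):\mathsf G\ge\frac12$, and both heat sources are at most $C\mathcal D$.

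*Step 3: temperature.* We have $\zeta\in L^2(0,T;H^1)$ and $\dot\zeta\in L^2(0,T;(H^1)^*)+L^1(Q)$. So $\tanh\zeta$ is an admissible test function, and the usual chain rule applies. Put $\mathsf q=P^{-\top}\nabla\zeta$, so that $P^{-\top}\nabla\theta=\mathsf q+F_{\rm el}^\top\nabla\Theta$. Then
$$\dot{\mathcal T}=-k\int_\Omega\tanh'(\zeta)\,\mathsf q\cdot\big(\mathsf q+F_{\rm el}^\top\nabla\Theta\big)+\int_\Omega(\xi-\partial_t\Theta-v\cdot\nabla\Theta)\tanh\zeta.$$
The Piola identity, together with the boundary conditions for $y$ and $\Theta$, gives
$$-\int_\Omega\tanh'(\zeta)\,\mathsf q\cdot(\operatorname{Cof}F_{\rm el})^\top\nabla\Theta=\int_\Omega J\,\Delta\Theta\,\tanh\zeta.$$
By (6.1) and Young's inequality, we may replace $F_{\rm el}$ by $\operatorname{Cof}F_{\rm el}$ and then $J$ by $1$, at a cost $O(\varepsilon)$. The heat equation in (2.6) and estimate (6.6) yield
$$\begin{aligned}\dot{\mathcal T}&\le\int_\Omega\big(\xi-\Sigma:\mathsf EU-(v-U)\cdot\nabla\Theta\big)\tanh\zeta+C\varepsilon\\&\le C\Big(\int_\Omega\mathcal D+\mathcal H+\mathcal T+\varepsilon\Big).\end{aligned}\tag{6.7}$$

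*Step 4: conclusion.* Integrate (6.7), multiply it by a small constant $c>0$, and add (6.4). By (6.5) and (3.3),
$$\mathcal H(t)+c\,\mathcal T(t)+\frac{\nu_0}2\int_{Q_t}\mathcal D\le o(1)+C\int_0^t(\mathcal H+\mathcal T).$$
Gronwall's lemma shows that $\mathcal H$ and $\mathcal T$ tend to zero in $L^\infty(0,T)$, and that $\mathcal D\to0$ in $L^1(Q)$. By Jensen's inequality, $\zeta\to0$ in $L^\infty(0,T;L^1)$. Since $\mathcal D\ge|\mathsf G-\mathsf EU|^2$, the theorem follows. ∎

## References

[1] J.-F. Babadjian, G. A. Francfort, A note on the derivation of rigid-plastic models, arXiv:1510.03585.

[2] J. M. Ball, Some open problems in elasticity, in *Geometry, Mechanics, and Dynamics*, Springer, 2002, 3–59.

[3] M. Bulíček, T. Los, J. Woźnicki, On three-dimensional flows of thermo-viscoelastic fluids of Giesekus type, arXiv:2604.27978.

[4] R. M. Chen, A. F. Vasseur, C. Yu, Global ill-posedness for a dense set of initial data to the isentropic system of gas dynamics, *Adv. Math.* 393 (2021). See also [10].

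[5] E. Chiodaroli, E. Feireisl, O. Kreml, On the weak solutions to the equations of a compressible heat conducting gas, *Ann. Inst. H. Poincaré C* 32 (2015).

[6] G. Dal Maso, M. Negri, D. Percivale, Linearized elasticity as Γ-limit of finite elasticity, *Set-Valued Anal.* 10 (2002).

[7] I. Daubechies, *Ten Lectures on Wavelets*, SIAM, 1992.

[8] C. De Lellis, H. Kwon, On nonuniqueness of Hölder continuous globally dissipative Euler flows, *Anal. PDE* 15 (2022).

[9] C. De Lellis, L. Székelyhidi Jr., On admissibility criteria for weak solutions of the Euler equations, *Arch. Ration. Mech. Anal.* 195 (2010).

[10] D. W. Boutros, S. Markfelder, Non-uniqueness of global-in-time admissible weak solutions to the isentropic compressible Euler equations for a dense set of initial data, arXiv:2606.14308.

[11] S. Demoulini, D. M. A. Stuart, A. E. Tzavaras, A variational approximation scheme for three-dimensional elastodynamics with polyconvex energy, *Arch. Ration. Mech. Anal.* 157 (2001).

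[12] H. Dong, D. Kim, On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients, *Arch. Ration. Mech. Anal.* 199 (2011).

[13] D. Faraco, Milton's conjecture on the regularity of solutions to isotropic equations, *Ann. Inst. H. Poincaré C* 20 (2003).

[14] G. Friesecke, R. D. James, S. Müller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, *Comm. Pure Appl. Math.* 55 (2002).

[15] P. P. Gillis, J. J. Gilman, J. W. Taylor, Stress dependences of dislocation velocities, *Philos. Mag.* 20 (1969).

[16] R. Guan, Y. Hu, Global well-posedness and Newtonian limit of the compressible upper-convected Maxwell model in analytic spaces, arXiv:2610.30943.

[17] S. G. Krupa, The computational ansatz for convex integration of hyperbolic systems and a resolution of the Strong Trace Conjecture, arXiv:2609.09353.

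[18] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[19] A. Mainik, A. Mielke, Global existence for rate-independent gradient plasticity at finite strain, *J. Nonlinear Sci.* 19 (2009).

[20] S. Mao, P. Qu, The null condition in elastodynamics leads to non-uniqueness, arXiv:2502.07521.

[21] S. Hartmann, P. Neff, Polyconvexity of generalized polynomial-type hyperelastic strain energy functions for near-incompressibility, *Int. J. Solids Struct.* 40 (2003). (Source of the volumetric term $J^5+J^{-5}-2$ in Remark 3.4.)

[22] A. Mielke, R. Rossi, G. Savaré, Global existence results for viscoplasticity at finite strain, *Arch. Ration. Mech. Anal.* 227 (2018).

[23] A. Mielke, U. Stefanelli, Linearized plasticity is the evolutionary Γ-limit of finite plasticity, *J. Eur. Math. Soc.* 15 (2013).

[24] S. Müller, V. Šverák, Convex integration for Lipschitz mappings and counterexamples to regularity, *Ann. of Math.* 157 (2003).

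[25] I. Peshkov, E. Romenski, A hyperbolic model for viscous Newtonian flows, *Contin. Mech. Thermodyn.* 28 (2016).

[26] T. Roubíček, U. Stefanelli, Finite thermoelastoplasticity and creep under small elastic strains, *Math. Mech. Solids* 24 (2019).

[27] L. Székelyhidi Jr., E. Wiedemann, Young measures generated by ideal incompressible fluid flows, *Arch. Ration. Mech. Anal.* 206 (2012).
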